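\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newcommand{\B}{\mathcal{B}}

\title{Detecting a hole of length divisible by a prime,\\ in graphs with no large clique or constellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every prime $q$, holes of length divisible by $q$ can be detected in polynomial time in graphs with no large clique and no large constellation. Consequently ternary graphs can be recognized in polynomial time in any class that excludes a complete bipartite graph as an induced minor. This is a partial answer to a question of Cook and Seymour.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and we often identify an induced subgraph with its vertex set. A {\em hole} is an induced cycle with at least four vertices. Two vertex sets are {\em anticomplete} if they are disjoint and no edge joins them; otherwise they {\em touch}. The set of vertices outside $X$ with a neighbour in $X$ is denoted by $N(X)$, and $N[X]=X\cup N(X)$.

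Holes of a given parity can be detected in polynomial time, although asking for one through a given vertex is NP-complete~\cite{bienstock}. The main results are these:
\begin{itemize}
\item Even holes were dealt with by Conforti, Cornu\'ejols, Kapoor and Vu\v{s}kovi\'c~\cite{cckv}, and odd holes by Chudnovsky, Scott, Seymour and Spirkl~\cite{odd}.
\item For fixed $\ell$, odd holes of length at least $\ell$ were dealt with by Chudnovsky, Scott and Seymour~\cite{longodd}, and even ones by Cook and Seymour~\cite{cs}.
\end{itemize}
Cook and Seymour left two questions. The first, finding a shortest even hole, was answered by Cheong and Lu~\cite{cheong}. The second is whether holes of length divisible by three can be detected in polynomial time. In particular they asked how to recognize {\em ternary} graphs, those with no induced cycle of length divisible by three. These are the graphs in the conjectures of Kalai and Meshulam proved in~\cite{bct,km}.

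We do not settle the second question for all graphs. We settle it, for every prime modulus, when large cliques and one further configuration are excluded. A {\em $t$-constellation} consists of a stable set $S$ of $t$ vertices and $t$ pairwise anticomplete induced paths, disjoint from $S$, such that each vertex of $S$ has a neighbour in each path.

\begin{theorem}\label{main}
For every prime $q$ and all integers $\ell\ge4$ and $t\ge2$, there is an algorithm as follows.
\begin{description}
\item[Input:] A graph $G$ with no $t$-vertex clique and no $t$-constellation.
\item[Output:] A hole of $G$ whose length is at least $\ell$ and divisible by $q$, or the answer that there is none.
\item[Running time:] Polynomial in $|G|$.
\end{description}
\end{theorem}

Ternary graphs are triangle-free. So for each $t$, one can decide in polynomial time whether a graph with no $t$-constellation is ternary, with no assumption on its cliques.

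Large constellations are absent from every class that excludes a complete bipartite induced minor, from every class that excludes a topological minor, and from theta-free graphs. In some of these classes the result is easy. For example, a graph of bounded degree has bounded treewidth or a large wall as an induced minor~\cite{korhonen}. Courcelle's theorem~\cite{courcelle} applies in the first case, and in the second the hole exists. That dichotomy fails under our hypotheses, as the layered wheels of Sintiari and Trotignon~\cite{layered} show. On the other hand, complete bipartite graphs are ternary and contain large constellations, so the hypothesis is a real restriction.

The algorithms for parity rest on ``cleaning'': after a suitable set is deleted, a shortest hole of the required kind has no shortcuts, and is a union of a few shortest paths. For larger moduli a shortcut need not create a shorter hole of the required kind, and we have to allow arbitrarily many of them. Our method is as follows.
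\begin{itemize}
\item By adding vertices one at a time, we reduce to finding an induced path $P$ of prescribed length modulo $q$, in a graph with no hole of the required kind.
\item Any large set of independent shortcuts of $P$ includes a ``ladder'', along which $P$ runs a bounded number of times. Since $q$ is prime, no path can get from one end of a long ladder to the other without touching its middle.
\item Therefore, once we know the parts of $P$ in a short band of the ladder, we can cut off the part of $P$ beyond the band and store it in a table of polynomial size. To learn the band we need only ladders along which $P$ runs strictly more often, so the names of the table entries have bounded length.
\item By a $(p,q)$-theorem, a bounded number of stored parts dominate nearly all the shortcuts. After deleting their neighbours we recover $P$ by shortest-path computations.
\end{itemize}
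From~\cite{cs} we take the use of lexicographically lightest paths. The idea of reconstructing part of a hole and deleting its neighbours is from~\cite{odd,cs}. Our exponents come from Ramsey's theorem and are very large.

\section{Families of connected sets}

Fix $q,\ell,t$ as in Theorem~\ref{main}. A {\em constant} is a number depending only on these three, and all other bounds may depend on them as well. A {\em target} is a hole whose length is at least $\ell$ and divisible by $q$. A {\em host} is a graph with no target, no $t$-vertex clique and no $t$-constellation.

We need a theorem of Chudnovsky, Hajebi and Spirkl~\cite{chs}.

\begin{theorem}\label{chs}
For every $r$ there exists $f$ such that every graph with $K_{f,f}$ as an induced minor has the $r\times r$ wall as an induced minor, or contains a $t$-constellation.
\end{theorem}

\begin{lem}\label{wall}
There is a constant $r$ such that every graph with the $r\times r$ wall as an induced minor has a target.
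\end{lem}
\begin{proof}
By~\cite[Lemma 3.6]{aboulker}, if $r$ is large then such a graph has an induced subgraph that is a subdivision of a large wall, or the line graph of one. In the first case we may pass to a smaller wall in which every edge is subdivided, so that all its cycles are holes. In the second, every cycle of the wall gives a hole of the same length. Thomassen~\cite{thomassen} proved that for each $m$, every subdivision of a sufficiently large wall has a cycle of length divisible by $m$. Taking $m=q\ell$ proves Lemma~\ref{wall}.
\end{proof}

\begin{lem}\label{mesh}
There is a constant $\tau\ge2$ such that no host has two families, each of $\tau$ pairwise anticomplete connected sets, in which every member of one family touches every member of the other.
\end{lem}
\begin{proof}
Suppose a host $H$ has two such families. Form $H'$ by replacing each vertex by two adjacent copies, and making copies of adjacent vertices adjacent. No hole of $H'$ contains both copies of a vertex, so $H'$ has no target. Using the first copies for one family and the second copies for the other, we see that $H'$ has $K_{\tau,\tau}$ as an induced minor. If $\tau$ is large, Theorem~\ref{chs} and Lemma~\ref{wall} give a $t$-constellation in $H'$.

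No vertex of its stable set has its twin in one of its paths, since that twin would have a neighbour in another of the paths. Hence the constellation projects to a $t$-constellation in $H$, a contradiction. This proves Lemma~\ref{mesh}.
\end{proof}

Applying the bipartite Ramsey theorem and Lemma~\ref{mesh} to each pair of families in turn, we deduce:

\begin{lem}\label{choose}
For every $n$ there exists $a(n)$ with the following property. Given $n$ families in a host, each of $a(n)$ pairwise anticomplete connected sets, one can choose a member of each family so that the chosen sets are pairwise anticomplete.
\end{lem}

\section{Ladders}

Until the last section, $H$ is a host and $P$ is an induced path of $H$, ordered from one end $s$ to the other end $s'$. We write $P[u,v]$ for its subpath between $u$ and $v$.

A {\em bridge} is an induced path $Q$ of $H\setminus P$, possibly a single vertex, whose ends have neighbours in $P$ and whose internal vertices do not. Its {\em attachments} are its neighbours in $P$. Let $Q^+$ be the connected set consisting of $Q$ and its attachments. Bridges are {\em independent} if their sets $Q^+$ are pairwise anticomplete.

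A {\em ladder} $\Lambda$ is a sequence $Q_1,\dots,Q_m$ of independent bridges, its {\em rungs}, together with pairwise anticomplete subpaths of $P$, its {\em rows}, satisfying the following.
\begin{itemize}
\item Every attachment of a rung lies in a row, and every rung has an attachment in every row.
\item Call the minimal subpath of a row that contains all attachments of $Q_i$ in that row a {\em block} of $Q_i$. In each row the blocks are pairwise anticomplete and occur in the order $1,\dots,m$, in one of the two directions. Both ends of the row lie in blocks.
\item In the row nearest to $s$, this direction is away from $s$.
\end{itemize}
Any subsequence of the rungs forms a ladder, once the rows are shortened appropriately. By Lemma~\ref{mesh}, a ladder with at least $\tau$ rungs has fewer than $\tau$ rows.

\begin{lem}\label{getladder}
For every $m$ there exists $n(m)$ with the following property. Among any $n(m)$ pairwise anticomplete bridges, no $3\tau$ of which have a common attachment, there are $m$ that form a ladder in some order.
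\end{lem}
\begin{proof}
We construct the rows in their order along $P$, passing to a subfamily at each step. There will be at most $\tau$ steps, so by choosing $n(m)$ large we can keep the family as large as we need.

Suppose we have $k\ge0$ rows as required, except that the bridges may have further attachments, all at distance at least two beyond the last row. If at least half the bridges have no further attachment, we are done. Otherwise pass to a subfamily $Q_1,\dots,Q_n$ whose first further attachments exist and satisfy $f_1<\dots<f_n$. If $k\ge1$, by the Erd\H{o}s--Szekeres theorem we may assume that this order is the order on the earlier rows or its reverse.

Colour a triple $i<j<h$ red if $Q_i$ has an attachment in $P[f_j,f_h]$. By Ramsey's theorem we may assume that all triples are red or none is. If all are, then $Q_1,\dots,Q_\tau$ and the paths $P[f_j,f_{j+1}]$ for $j=\tau+1,\tau+4,\tau+7,\dots$ contradict Lemma~\ref{mesh}. So none is. Thus for $i\le n-2$, each further attachment of $Q_i$ lies before $f_{i+1}$ or after $f_n$. Keeping the bridges with $i\le n-2$ and $i$ odd, we obtain one more row.

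By Lemma~\ref{mesh} the process stops before there are $\tau$ rows. This proves Lemma~\ref{getladder}.
\end{proof}

For $i\le j$, let $\Lambda[i,j]$ be the union of the rungs and rows of the ladder formed by $Q_i,\dots,Q_j$. It is connected. The next lemma is the only place where we use that $q$ is prime.

\begin{lem}\label{bypass}
There is a constant $w$ with the following property. Let $\Lambda$ be a ladder with rungs $Q_1,\dots,Q_m$ and at least two rows, and let $2\le i$ and $i+w\le j\le m-1$. Then every connected set including $Q_1\cup Q_m$ touches $\Lambda[i,j]$.
\end{lem}
\begin{proof}
Suppose that $X$ is connected, includes $Q_1\cup Q_m$, and is anticomplete to $\Lambda[i,j]$. Take two rows $R,R'$, and number the vertices of each consecutively, in the direction of increasing rung index.

For each $h$, let $S_h$ be a minimal subpath of $Q_h$ with neighbours in both $R$ and $R'$, and let $\rho_h$ be its length. One end of $S_h$ is its only vertex with a neighbour in $R$, and the other end (possibly the same vertex) is its only vertex with a neighbour in $R'$. Let $a_h\le b_h$ be the first and last neighbours of $S_h$ in $R$, and define $a'_h\le b'_h$ in $R'$ similarly. If $w$ is large, there are indices $h_1<\dots<h_{2q}$ between $i$ and $j$, any two differing by at least $\ell$, for which $(a_h,b_h,a'_h,b'_h,\rho_h)$ takes the same value $(a,b,a',b',\rho)$ modulo $q$. Put
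\[
\delta=2\rho+4+(a-b)+(a'-b').
\]
For two of these indices $g<h$, the paths $S_g$, $S_h$, $R[b_g,a_h]$ and $R'[b'_g,a'_h]$ form a hole. Its length is at least $\ell$ and is congruent to $\delta$. Hence $\delta\not\equiv0\pmod q$.

Let $I=R[a_{h_1},b_{h_{2q}}]$, and let $Z$ be the union of $I$, the chosen paths $S_h$, and $R'[a'_{h_1},b'_{h_{2q}}]$. The set $X\cup(R\setminus I)$ is connected and disjoint from $Z$, and the only edges between it and $Z$ are the two edges of $R$ leaving $I$. So there is a hole $C$ consisting of $I$ and a path in $X\cup(R\setminus I)$.

For each pair $(g,h)=(h_1,h_2),(h_3,h_4),\dots$, we may replace the subpath $R[a_g,b_h]$ of $C$ by the path from $a_g$ to $b_h$ through $S_g$, $R'[b'_g,a'_h]$ and $S_h$. Each replacement changes the length by $\delta$ modulo $q$, and any set of replacements yields a hole of length at least $\ell$. Since $q$ is prime, one of these holes is a target, a contradiction. This proves Lemma~\ref{bypass}.
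\end{proof}

Let $\Lambda$ be a ladder with $m\ge w+3$ rungs. We give each vertex of $P$ a {\em level} in $\Lambda$. Vertices in a block of $Q_i$ have level $i$, and those between the blocks of $Q_i$ and $Q_{i+1}$ in a row have level $i+\frac12$. Each component of the rest of $P$ is adjacent to an end of one or two rows. These ends all lie in blocks of $Q_1$, or all in blocks of $Q_m$, by Lemma~\ref{bypass} applied to $\Lambda[2,m-1]$. Its vertices receive level $0$ or $m+1$ accordingly. Thus $s$ has level $0$ or $1$.

The {\em core} of $\Lambda$ is the set of vertices of level at least $m$. It is a union of at most $k$ subpaths of $P$, where $k$ is the number of rows. We will use two immediate facts.
\begin{itemize}
\item If a subpath of $P$ contains no attachment of $Q_i$ and has a vertex of level greater than $i$, then all its vertices have level greater than $i$.
\item If $j-i\ge w+2$, the core of the ladder formed by $Q_i,\dots,Q_j$ is the set of vertices with level at least $j$ in $\Lambda$. In particular it includes the core of $\Lambda$.
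\end{itemize}

Let $D=\tau(w+1)+1$.

\begin{lem}\label{jump}
Let $\Lambda$ be a ladder with $m$ rungs and at least two rows, and let $1\le i\le m-D$. There do not exist $\tau$ independent bridges, each with an attachment of level at most $i$ and an attachment of level at least $i+D$.
\end{lem}
\begin{proof}
Let $Q$ be such a bridge. The union of $Q^+$, the first and last rungs, and all vertices of level at most $i$ or at least $i+D$, is connected. By Lemma~\ref{bypass}, it follows that $Q^+$ touches $\Lambda[g,g+w]$ whenever $i<g$ and $g+w<i+D$. There are $\tau$ pairwise anticomplete sets of this form, so the result follows from Lemma~\ref{mesh}. This proves Lemma~\ref{jump}.
\end{proof}

\section{Dominating the bridges}

We need two ways to get rid of bridges. The first applies when there are few independent ones. For bridges $Q_1,\dots,Q_j$, let $X(Q_1,\dots,Q_j)$ be the union of
\begin{itemize}
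\item the bridges themselves, and the neighbourhoods of their internal vertices; and
\item the sets $N(c)\setminus P$, where $c$ is the first common attachment of a nonempty subfamily, over all subfamilies that have a common attachment.
\end{itemize}
This set is disjoint from $P$. A sequence of bridges is {\em greedy} if each term $Q_{j+1}$ is disjoint from $X(Q_1,\dots,Q_j)$.

\begin{lem}\label{greedy}
For every $m$ there exists $g(m)$ such that every greedy sequence with $g(m)$ terms includes $m$ independent bridges.
\end{lem}
\begin{proof}
Subsequences of a greedy sequence are greedy. Each bridge is the union of three {\em parts}: its first end, its last end, and its interior. By Ramsey's theorem we may assume that, for $i<j$, whether a given part of $Q_i$ touches a given part of $Q_j$ does not depend on $i,j$. Parts of the same kind are pairwise anticomplete: for interiors this is by definition, and for ends it is because $H$ has no $t$-vertex clique. Lemma~\ref{mesh}, applied to parts of the first $\tau$ bridges and parts of the next $\tau$, now shows that the bridges are pairwise anticomplete.

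Suppose that $3\tau$ of them have a common attachment, and call them $Q_1,\dots,Q_{3\tau}$ in order. For $\tau\le j<3\tau$, let $c_j$ be the first common attachment of $Q_1,\dots,Q_j$. Since $c_j$ is not an attachment of $Q_{j+1}$, these $2\tau$ vertices of $P$ are distinct. Some $\tau$ of them are pairwise nonadjacent, and each touches all of $Q_1,\dots,Q_\tau$, contrary to Lemma~\ref{mesh}. Thus Lemma~\ref{getladder} applies. This proves Lemma~\ref{greedy}.
\end{proof}

The second way uses Matou\v{s}ek's version~\cite{matousek} of the $(p,q)$-theorem of Alon and Kleitman.

\begin{theorem}\label{pq}
For all $p\ge\kappa\ge1$ there exists $T$ with the following property. Let $\mathcal F$ be a family of nonempty subsets of a finite set. Suppose that among any $p$ members of $\mathcal F$ some $\kappa$ have a common element, and that no $\kappa$ members have all $2^\kappa$ regions of their Venn diagram nonempty. Then some set of at most $T$ elements meets every member of $\mathcal F$.
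\end{theorem}

If $\B$ is a set of bridges, a {\em $\B$-ladder} is a ladder with all its rungs in $\B$.

\begin{lem}\label{cover}
For every $M\ge D+1$ there exists $c$ with the following property. For every set $\B$ of bridges, there is a collection of at most $c$ $\B$-ladders, each with $M$ rungs, such that among any $c$ independent members of $\B$, one has an attachment in the core of one of these ladders.
\end{lem}
\begin{proof}
Put $\kappa=2\tau+1$, $M^*=M+\kappa(\tau+1)$, $p=n(M^*)$ and $m=M+a(p)$. Let $\mathcal C$ be the set of cores of $\B$-ladders with $M$ rungs. Call a vertex {\em deep} if it belongs to the core of a $\B$-ladder with $m$ rungs. Every deep vertex belongs to a member of $\mathcal C$.

\medskip\noindent
(1) {\em Among any $p$ deep vertices, some $\kappa$ belong to the same member of $\mathcal C$.}

\medskip\noindent
Let these vertices be $x_1,\dots,x_p$, and let $x_i$ be in the core of a $\B$-ladder $\Lambda_i$ with $m$ rungs. By Lemma~\ref{choose} there are independent bridges $B_1,\dots,B_p$, where $B_i$ is a rung of $\Lambda_i$ with index between $M$ and $m-1$. By Lemma~\ref{getladder}, some $M^*$ of them form a ladder $\Lambda^*$.

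Consider the $\kappa(\tau+1)$ vertices $x_i$ for which $B_i$ is a rung of $\Lambda^*$ but not one of its first $M$. If $\kappa$ of them have level at least $M$ in $\Lambda^*$, they lie in the core of the ladder formed by its first $M$ rungs, as required. Otherwise more than $\kappa\tau$ of them have level less than $M$. The vertices of level less than $M$ form at most $\tau$ subpaths of $P$, so one such subpath $I$ contains $\kappa$ of them. Let $x_i$ be one of these. Then $I$ contains no attachment of $B_i$, and so all vertices of $I$ have level greater than $M$ in $\Lambda_i$. Hence $I$ lies in the core of the ladder formed by the first $M$ rungs of $\Lambda_i$. This proves (1).

\medskip
Apply Theorem~\ref{pq} to the sets $\{C\in\mathcal C:x\in C\}$, where $x$ is deep. Its second hypothesis holds because, given $2\tau+1$ vertices in order along $P$, no union of at most $\tau$ subpaths contains exactly the odd-numbered ones. We obtain at most $T$ members of $\mathcal C$ that together contain every deep vertex. Any $n(m)$ independent members of $\B$ include a ladder with $m$ rungs, and the attachments of its last rung are deep. So $c=\max(T,n(m))$ will do. This proves Lemma~\ref{cover}.
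\end{proof}

\section{Computing sets of vertices}\label{sec:compute}

As in~\cite{cs}, number the edges of $H$ and give the $i$th edge weight $1+2^{-i}$. Distinct sets of edges have distinct weights, and a set with fewer edges is lighter. So a lightest path between two vertices is unique, shortest, and induced.

A {\em pattern} $\sigma$ is a list of at most $\tau$ triples $(u,v,d)$, where $u,v$ are vertices and $0\le d<|H|$. A {\em $\sigma$-linkage} is an induced subgraph with one component for each triple, that component being a path of length $d$ between $u$ and $v$.

We describe vertex sets by {\em expressions}. The simplest are $V(H)$ and $\{v\}$ for a vertex $v$. If $e,f$ are expressions, then so are
\[
e\cup f,\qquad e\setminus f,\qquad N[e],\qquad \mathrm{Comp}(e,v),\qquad \mathrm{Path}(e,u,v),\qquad \mathrm{Link}(e,\sigma).
\]
The {\em size} of an expression is its number of symbols, where each vertex and each integer counts as one symbol.

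Let $B$ be a constant, to be chosen later. In each {\em round} $r=0,1,2,\dots$, every expression has a {\em value}, which is a subset of $V(H)$. Union, difference and $N[\cdot]$ have their usual meanings. If $e$ has value $U$ in round $r$, then in that round:
\begin{itemize}
\item $\mathrm{Comp}(e,v)$ is the component of $H[U]$ containing $v$;
\item $\mathrm{Path}(e,u,v)$ is the lightest path of $H[U]$ between $u$ and $v$; and
\item $\mathrm{Link}(e,\sigma)$ is the lightest $\sigma$-linkage included in $U$, among those that were the value in round $r-1$ of an expression of size at most $B$.
\end{itemize}
In each case the value is empty if there is no such object. There are only polynomially many expressions of size at most $B$, so their values in rounds $0,\dots,|H|$ can be computed in polynomial time. This computation will be the whole of our algorithm for finding paths.

A set is {\em $b$-known at time $r$} if some expression of size at most $b$ has that value in every round from $r$ onwards. Any operation other than $\mathrm{Link}$, applied to sets known at time $r$, gives a set known at time $r$. Such operations increase the size. The purpose of $\mathrm{Link}$ is to reduce it again, at the cost of one round.

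We will use the following without comment. If an induced path is known, then so is each of its subpaths. If $K$ is a known union of boundedly many subpaths of $P$, then $N(K)\setminus P$ is known, since $N(K)\cap P$ can be listed. If boundedly many bridges $Q_1,\dots,Q_j$ are known, then so is $X(Q_1,\dots,Q_j)$. In each case the new size is bounded in terms of the old. None of the bounds on size that we obtain will depend on $B$.

\section{Recovering subpaths}\label{sec:recover}

From now on, assume that $P$ is the lightest induced path between $s$ and $s'$ whose length lies in a given residue class modulo $q$. In this section the time is fixed and we do not mention it.

\begin{lem}\label{switch}
There do not exist pairwise anticomplete sets $W_1,\dots,W_q\subseteq V(H)\setminus P$ and pairwise disjoint subpaths $I_1,\dots,I_q$ of $P$ such that, for each $i$, all neighbours of $W_i$ in $P$ lie in $I_i$, and $H[W_i\cup I_i]$ has a path between the ends of $I_i$ that is lighter than $I_i$.
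\end{lem}
\begin{proof}
Suppose they exist, and let $I'_i$ be the lightest such path for each $i$. Replacing $I_i$ by $I'_i$ for any nonempty set of indices gives an induced path between $s$ and $s'$ that is lighter than $P$. Among any $q$ integers, some nonempty subfamily has sum divisible by $q$. So one of these paths has the same length as $P$ modulo $q$, a contradiction. This proves Lemma~\ref{switch}.
\end{proof}

The {\em span} of a bridge is the minimal subpath of $P$ containing its attachments. A bridge of length $d$ is a {\em shortcut} if its span has length more than $d+2$. By Lemma~\ref{switch}, no $q$ independent shortcuts have pairwise disjoint spans.

The {\em contacts} of a vertex outside $P$ are its neighbours in $P$; a vertex of $P$ has itself as its only contact. The contacts of a path are those of its vertices. A {\em step} of an induced path $W$ is a subpath, possibly a single vertex, whose ends have contacts and whose internal vertices do not. A step of length $d$ is {\em slow} if any two of its contacts are within distance $d+2$ in $P$. Every step is a vertex or edge of $P$, or includes a bridge with the same contacts. In the first case it is slow, and in the second it is slow if that bridge is not a shortcut.

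\begin{lem}\label{subpath}
For all $b,m$ there exists $b'$ with the following property. Let $J\subseteq R$ be subpaths of $P$, let $X$ be a $b$-known set disjoint from $J$, and let $\B$ be a set of bridges with no $m$ independent members disjoint from $X$. Call an induced path of $H\setminus X$ {\em plain} if none of its subpaths belongs to $\B$. Suppose that
\begin{itemize}
\item[(a)] every step of a plain path that has a contact in $J$ is slow and has all its contacts in $R$; and
\item[(b)] every plain path that is shorter than $J$, and has contacts in $R$ both before and after $J$, has a contact in $J$.
\end{itemize}
Then $J$ is $b'$-known.
\end{lem}
\begin{proof}
Identify the vertices of $P$ with consecutive integers.

\medskip\noindent
(1) {\em Let $u<v$, with $I=P[u-6,v+6]\subseteq J$. Let $W$ be the lightest path between $u$ and $v$ in an induced subgraph of $H\setminus X$ that includes $J$. If $W$ is plain, then all its contacts lie in $I$.}

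\medskip\noindent
We may assume $u=0$. Let the vertices of $W$ be $w_0,\dots,w_n$ in order, with $w_0=u$. Thus $n\le v$. If $w_j$ has a contact $y\ge0$, then $j\le y+1$: this is clear if $y>v$, and otherwise it holds because $W$ is a shortest path.

Suppose some $w_i$ has a contact $x<0$ in $R$, and choose $i$ maximum. Choose $j\ge i$ minimum such that $w_j$ has a contact $y\ge0$ in $R$. Let $W'$ be the subpath from $w_i$ to $w_j$. Since $i\ge1$, it is shorter than $J$, and so by (b) it has a contact in $J$. Its internal vertices have no contacts in $R$, so this is a contact of one of its ends. Applying (a) to the step of $W'$ at that end, we see that $W'$ is itself a step, and is slow. Hence $y-x\le j-i+2$. Since $j\le y+1$ and $x\le-1$, it follows that $i\le2$.

Thus only the first three vertices of $W$ can have contacts in $R$ before $u$. Similarly, only the last three can have contacts in $R$ after $v$. By (a), the contacts of the first three are within distance six of $u$, and those of the last three are within distance six of $v$. Now follow $W$ step by step. If one vertex has its contacts in $I$, then by (a) the next vertex with contacts has them all in $R$, and hence all in $I$. This proves (1).

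\medskip
We may assume that $J$ has length more than twelve. Let $J_0$ be obtained from $J$ by deleting its first six and last six vertices. We maintain a vertex $u$, initially the first vertex of $J_0$; a set $Y$ disjoint from $P$, initially empty; and a greedy sequence of members of $\B$ disjoint from $X$, initially empty. Repeat the following.

Let $v>u$ be the first vertex of $J_0$ such that $P[u,v]$ is not the lightest path between $u$ and $v$ in $H\setminus(X\cup Y)$. If there is no such $v$, stop. Otherwise let $W$ be that lightest path.
\begin{itemize}
\item If $W$ includes a member of $\B$, append it to the greedy sequence, obtaining $Q_1,\dots,Q_j$ say, and add $X(Q_1,\dots,Q_j)$ to $Y$.
\item If $W$ is plain, record $I=P[u-6,v+6]$. Add $N[W\setminus I]\setminus I$ to $Y$; by (1), this set is disjoint from $P$. Replace $u$ by $v+13$, and stop if this is beyond $J_0$.
\end{itemize}
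The first case occurs fewer than $g(m)$ times, by Lemma~\ref{greedy}. In the second case the recorded paths $I$ are pairwise disjoint, and the corresponding sets $W\setminus I$ are pairwise anticomplete. So it occurs fewer than $q$ times, by Lemma~\ref{switch}.

Consequently all the sets $Y$ and $W$ that arise are known, with bounded size. So is each recorded $I$, because $P[u,v-1]$ is a lightest path of $H\setminus(X\cup Y)$ at that moment. When we stop, $J$ is the union of the recorded paths, at most one further lightest path, and a bounded number of other vertices. This proves Lemma~\ref{subpath}.
\end{proof}

Define constants
\[
n_1=\max(q,D+1),\qquad n_0=2^\tau n_1,\qquad M=\max\bigl(a(n_0),\ n_0(3D+1)+2\tau\bigr).
\]
A ladder is {\em $b$-captured} if its core is included in a $b$-known set that is a union of at most $\tau$ subpaths of $P$.

\begin{lem}\label{face}
For every $b$ there exists $b'$ with the following property. Let $S$ be a union of at most $\tau$ subpaths of $P$. Let $U$ be a $b$-known set such that $U\cap P=S$, and no vertex of $U\setminus S$ has a neighbour in $P\setminus S$. Suppose that every ladder with $M$ rungs, at least two rows, and all attachments in $S$ is $b$-captured. Then $S$ is $b'$-known.
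\end{lem}
\begin{proof}
Let $\B$ be the set of shortcuts with all attachments in $S$. By Lemma~\ref{switch}, every $\B$-ladder with $M$ rungs has at least two rows, and so is $b$-captured. By Lemma~\ref{cover} there is a known union $K$ of at most $c\tau$ subpaths of $P$ such that, among any $c$ independent members of $\B$, one has an attachment in $K$. Let
\[
X=(V(H)\setminus U)\cup(N(K)\setminus P).
\]
We apply Lemma~\ref{subpath} to each component $J$ of $S$, with $R=P$. Every bridge disjoint from $X$ has all its attachments in $S$. Hence every step of a plain path is slow, and (a) holds. If a plain path has contacts before and after $J$, and none in $J$, then one of its steps has contacts before and after $J$. Being slow, that step is at least as long as $J$. So (b) holds. This proves Lemma~\ref{face}.
\end{proof}

\section{Capturing the ladders}

For a ladder $\Lambda$, let $r(\Lambda)$ be the number of vertices of $P$ from the first attachment of $\Lambda$ to $s'$. If all attachments of a ladder $\Lambda'$ have level greater than one in $\Lambda$, then $r(\Lambda')<r(\Lambda)$.

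\begin{theorem}\label{capture}
There are constants $b_2\ge\dots\ge b_\tau$ and $B_0$ such that, if $B\ge B_0$, every ladder $\Lambda$ with $M$ rungs and $k\ge2$ rows is $b_k$-captured at time $r(\Lambda)$.
\end{theorem}
\begin{proof}
Every such ladder has $k<\tau$; put $b_\tau=1$. The argument will determine $b_k$ from $b_{k+1}$ alone, and will then determine $B_0$ from $b_2$.

We use induction on $r=r(\Lambda)$. Let the rungs of $\Lambda$ be $Q_1,\dots,Q_M$. Call a set {\em cheap} if it is known at time $r-1$, with size bounded in terms of $b_{k+1}$.

For an integer $h$, the {\em band at $h$} is the set of vertices with level in $[h,h+3D]$. It consists of one subpath of each row. Choose $n_0$ disjoint bands, all with $\tau<h$ and $h+3D\le M-\tau$. For each of them, let $\B_h$ be the set of bridges with all attachments in the band that either are shortcuts or have attachments in at least two rows of $\Lambda$. A {\em child} of the band is a $\B_h$-ladder with $M$ rungs whose rows all lie in the band. A child has at least two rows, since otherwise its rungs would be shortcuts with disjoint spans.

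\medskip\noindent
(1) {\em Let $\Lambda'$ be a child. Either every row of $\Lambda$ includes an even number of rows of $\Lambda'$; or every row of $\Lambda$ includes an odd number of them, and the core of $\Lambda'$ includes the core of $\Lambda$.}

\medskip\noindent
Delete the band from $P$. Each remaining component lies below or above the band, according to its levels in $\Lambda$. In $\Lambda'$, all its vertices have the same level, either $0$ or $M+1$. Each component below the band contains attachments of all of $Q_1,\dots,Q_\tau$. By Lemma~\ref{jump} applied to $\Lambda'$, these components all have the same level in $\Lambda'$. This level is $0$, since one of them contains $s$. Similarly, using the last $\tau$ rungs of $\Lambda$, the components above the band all have the same level in $\Lambda'$.

As we move along a row of $\Lambda$, the level in $\Lambda'$ changes from one extreme to the other each time we traverse a row of $\Lambda'$. So the first outcome holds if the components above the band have level $0$, and the second holds if they have level $M+1$. This proves (1).

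\medskip
Call the child {\em even} or {\em odd} accordingly. An odd child has at least $k$ rows.

\medskip\noindent
(2) {\em One of the chosen bands has no even child with at most $k$ rows.}

\medskip\noindent
Suppose each has such a child. Each of these children meets at most $k/2$ rows of $\Lambda$. By Lemma~\ref{choose} we may select one rung from each, so that the selected bridges are independent. Some $n_1$ of them have attachments in exactly the same set $\mathcal R$ of rows of $\Lambda$. If $|\mathcal R|=1$, they are shortcuts with disjoint spans, contrary to Lemma~\ref{switch}. So $|\mathcal R|\ge2$. Since the bands are disjoint, these $n_1$ bridges form a ladder $\Lambda''$, with one row inside each member of $\mathcal R$.

Choose $R\in\mathcal R$ and a row $R'\notin\mathcal R$ of $\Lambda$. All vertices of $R'$ have the same level in $\Lambda''$, either $0$ or $n_1+1$. The two parts of $R$ outside the rows of $\Lambda''$ have levels $0$ and $n_1+1$ in $\Lambda''$. Hence either the first $\tau$ rungs of $\Lambda$, or the last $\tau$, all have attachments of both these levels. This contradicts Lemma~\ref{jump}, and so proves (2).

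\medskip
Fix a band as in (2), say the band at $h$. If it has an odd child with exactly $k$ rows, then by induction that child is $b_k$-captured, and by (1) the same set captures $\Lambda$. We may therefore assume that every child of this band has more than $k$ rows. By induction, every child is $b_{k+1}$-captured at time $r-1$.

\medskip\noindent
(3) {\em There are a constant $c$ and a cheap union $K$ of at most $c\tau$ subpaths of $P$ such that, among any $c$ independent members of $\B_h$, one has an attachment in $K$.}

\medskip\noindent
Let $\Lambda'$ be a $\B_h$-ladder with $(\tau+1)M$ rungs, and divide it into $\tau+1$ ladders, each of $M$ consecutive rungs. Deleting the band from $P$ leaves at most $\tau$ components. Each contains no attachment of $\Lambda'$, and so meets the rows of at most one of these $\tau+1$ ladders. Thus one of them is a child. Its core includes the core of $\Lambda'$, so $\Lambda'$ is $b_{k+1}$-captured at time $r-1$. Now Lemma~\ref{cover}, with $(\tau+1)M$ in place of $M$, proves (3).

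\medskip
Let $Z$ be the set of vertices with level in $[h+D,h+2D]$. Call a bridge a {\em jump} if, for some $i\in\{h,h+D,h+2D\}$, it has an attachment of level at most $i$ and one of level at least $i+D$. By Lemma~\ref{jump} there are no $3\tau$ independent jumps.

\medskip\noindent
(4) {\em $Z$ is cheap.}

\medskip\noindent
Let $Z_1,\dots,Z_k$ be the components of $Z$, in nondecreasing order of length. We show in turn that each is cheap. Suppose this holds for $Z_1,\dots,Z_{j-1}$, and let
\[
X=(N(K)\setminus P)\cup\bigcup_{i<j}\bigl(Z_i\cup(N(Z_i)\setminus P)\bigr).
\]
Then $X$ is cheap, and no vertex outside $X$ has a contact in $Z_1\cup\dots\cup Z_{j-1}$. Let $\B$ consist of $\B_h$ and all jumps. It has no $c+3\tau$ independent members disjoint from $X$. Define plain paths using this $X$ and $\B$. From the definition of $\B$:
\begin{itemize}
\item a step of a plain path with a contact in $Z$ is slow, and all its contacts lie in the band and in a single row of $\Lambda$; and
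\item no step of a plain path has contacts both below and above $Z$.
\end{itemize}
Partition the vertices of $Z_j$ into three subpaths, each of length at most $|E(Z_j)|/3$, and let $J$ be one of them. Let $R$ be the component of the band that includes $J$. We check the hypotheses of Lemma~\ref{subpath}. The first bullet above gives (a).

For (b), suppose that a plain path $W$ is shorter than $J$, has contacts in $R$ on both sides of $J$, and has none in $J$. Call a vertex of $P$ {\em low} if it is below $Z$, or lies in $Z_j\setminus J$ on the side of $J$ with smaller levels. Define {\em high} similarly. Thus $W$ has both low and high contacts, and its other contacts lie in $Z_{j+1}\cup\dots\cup Z_k$.

No step of $W$ has both a low and a high contact. Indeed, by the second bullet such a step would have a contact in $Z_j$; then by the first it would be slow, with contacts in $R$ on both sides of $J$, and so be at least as long as $J$.

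Take a minimal subpath $W'$ of $W$ with both a low and a high contact. It divides into at least two steps of positive length. Each of them has a contact in $Z_{j+1}\cup\dots\cup Z_k$, and so is slow and has all its contacts in one row. Consecutive steps have a common contact, so this is the same row for all of them, say the row including $Z_i$, where $i>j$. Hence $W'$ has contacts in that row on both sides of $Z_i$. The contacts of a slow step of length $d\ge1$ are within distance $3d$, and therefore
\[
3|E(W')|>|E(Z_i)|\ge|E(Z_j)|\ge3|E(J)|,
\]
a contradiction. So (b) holds and $J$ is cheap. Since $k<\tau$, this proves (4).

\medskip
Let $S$ be the set of vertices of $P$ above $Z$, and $O$ the set of those below $Z$.

\medskip\noindent
(5) {\em There is a cheap set $U$ such that $U\cap P=S$, and no vertex of $U\setminus S$ has a neighbour in $P\setminus S$.}

\medskip\noindent
Let $X=Z\cup(N(Z)\setminus P)$. We construct a greedy sequence of jumps. Given its terms $B_1,\dots,B_j$, let $H'=H\setminus(X\cup X(B_1,\dots,B_j))$. If some $u\in S$ and $v\in O$ are in the same component of $H'$, take the lightest path of $H'$ between them. All its contacts lie in $S\cup O$, so it has a step with contacts in both, and hence it includes a jump. Let this jump be $B_{j+1}$.

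By Lemma~\ref{greedy} the construction stops before there are $g(3\tau)$ terms. So all the terms are cheap, and so is $V(H')$ at the end. Let $U$ be the union of the components of $H'$ that meet $S$; there are at most $\tau$ of them. Since $S\cup O\subseteq V(H')$, this set satisfies the claim. This proves (5).

\medskip
Let $\sigma$ be the pattern that lists the ends and lengths of the components of $S$. If $L$ is any $\sigma$-linkage included in $U$, then by (5), replacing $S$ by $L$ in $P$ gives an induced path between $s$ and $s'$ of the same length as $P$. By the choice of $P$, it follows that $S$ is the lightest $\sigma$-linkage included in $U$.

Let $e$ be the expression for $U$ given by (5). The size of $\mathrm{Link}(e,\sigma)$ is bounded in terms of $b_{k+1}$; let $b_k\ge b_{k+1}$ be such a bound. By induction, every ladder with $M$ rungs, at least two rows, and all attachments in $S$ is $b_2$-captured at time $r-1$. So by Lemma~\ref{face}, $S$ is $B_0$-known at time $r-1$, where $B_0$ depends only on $b_2$. Since $B\ge B_0$, the expression $\mathrm{Link}(e,\sigma)$ has value $S$ in every round from $r$ onwards. Finally, $S$ includes the core of $\Lambda$ and is a union of at most $\tau$ subpaths of $P$. This proves Theorem~\ref{capture}.
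\end{proof}

\section{The main algorithm}

We first deduce a result about paths.

\begin{theorem}\label{paths}
There is an algorithm as follows.
\begin{description}
\item[Input:] A graph $H$, vertices $s,s'$ of $H$, and an integer $\rho$.
\item[Output:] An induced path between $s$ and $s'$ with length congruent to $\rho$ modulo $q$, or a report of failure. If $H$ is a host and there is such a path, then a shortest one is output.
\item[Running time:] Polynomial in $|H|$.
\end{description}
\end{theorem}
\begin{proof}
Choose $B\ge B_0$, at least as large as the number $b'$ given by Lemma~\ref{face} for $b=b_2$. Compute the values of all expressions of size at most $B$ in rounds $0,\dots,|H|$, as in Section~\ref{sec:compute}. Output the lightest of these values that is a path of the required kind, and report failure if there is none. This takes polynomial time.

Suppose that $H$ is a host and there is such a path, and let $P$ be the lightest one. By Theorem~\ref{capture}, every ladder with $M$ rungs and at least two rows is $b_2$-captured at time $|H|$. By Lemma~\ref{face}, with $S=P$ and $U=V(H)$, the path $P$ is $B$-known at time $|H|$. Hence it is output. This proves Theorem~\ref{paths}.
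\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Number the vertices of $G$ as $v_1,\dots,v_n$, and let $G_i$ be the subgraph induced on the first $i$ of them. For each $i$, and each induced path $F$ of $G_i$ of length $\ell-2$ with $v_i$ in its interior, do the following.
\begin{description}
\item[Step 1:] Let $s,s'$ be the ends of $F$. Obtain $H$ from $G_i$ by deleting the internal vertices of $F$, and all their neighbours other than $s$ and $s'$.
\item[Step 2:] Apply Theorem~\ref{paths} to $H,s,s'$, with $\rho=2-\ell$. If it returns a path $P$, output $F\cup P$ and stop.
\end{description}
If no path is ever returned, answer that $G$ has no target.

There are at most $n^{\ell}$ applications of Theorem~\ref{paths}, so the running time is polynomial. Since $s$ and $s'$ are nonadjacent, any output $F\cup P$ is a hole whose length is at least $\ell$ and divisible by $q$.

Conversely, suppose that $G$ has a target, and choose $i$ minimum such that $G_i$ has a target $C$. Then $v_i\in V(C)$. Let $F$ be a subpath of $C$ of length $\ell-2$ with $v_i$ in its interior. The corresponding graph $H$ is an induced subgraph of $G_{i-1}$, and so is a host. The rest of $C$ is an induced path of $H$ between $s$ and $s'$, with length congruent to $2-\ell$ modulo $q$. So Step 2 returns a path. This proves Theorem~\ref{main}.
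\end{proof}

\end{document}
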